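# Distributed String Sorting with Logarithmic Communication per String

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known algorithms for sorting $n$ strings on $p$ processors with distributed memory communicate all distinguishing prefixes, $D$ characters in total. We show that this is unnecessary if a polynomially small error probability is acceptable. Consider balanced inputs of size polynomial in $p$ with $n/p\ge p^{1/k}$ for a constant $k$. We compute the sorted order and the LCP array with latency $O(p^{1/k})$, local work $O(\frac Dp+\frac np\log p)$, and only $O(\frac np\log p)$ bits of communication per processor, however long the strings are. This volume is optimal. We also show that an algorithm that never errs needs $\Omega(\frac Dp\log\sigma)$ bits on an alphabet of size $\sigma$.

## 1 Introduction

Many text indices and database structures are built by sorting strings. In contrast to *atomic* keys, a string has to be read up to the point where it differs from all others. These *distinguishing prefixes* have total length $D$, and $n$ strings can be sorted sequentially in time $O(D+n\log n)$ [4]. On distributed-memory machines, $D$ has also been the yardstick for communication. We show that it is the right yardstick only for algorithms that never err.

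**Related Work.** Bingmann et al. [6] approximate the distinguishing prefixes by prefix doubling and then send only those prefixes. The closest work to ours is that of Kurpicz, Mehnert, Sanders, and Schimek [12], who combine this method with multi-level atomic sorting [1]. Let $\hat d$ be the length of the longest distinguishing prefix. For constant $k$, and assuming an ideal data exchange primitive, their prefix-doubling merge sort (PDMS) has latency $O(p^{1/k}\log\hat d)$ and bottleneck communication volume
$$O\Big(\frac np\log p+\Big(\frac Dp+p^{1/k}\,\hat d\log p\Big)\log\sigma\Big).$$
Ellert et al. [7] give PRAM algorithms whose work depends on $D$. Golan and Kraus [10] sort strings in $O(1)$ rounds of the congested clique, where a round has enough bandwidth to move the whole input.

Much less communication suffices between two parties. Two strings of length $\ell$ can be compared with $O(\log\ell)$ bits [8, 15], but using this for every comparison of a sorting algorithm costs $\Theta(\log n\log\ell)$ bits per string. Bille et al. [5] match one string against $B$ others with $O(\log B\log\ell)$ bits, and with fewer if the strings are compressible. Mitzenmacher and Morgan [14] use noisy search in a tree to find, with logarithmically many bits, the longest prefix of one document that occurs in another. In both works, the searching party holds all candidate strings. In our setting, no processor does.

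**Our Contribution.** We remove both $D$ and $\hat d$ from the communication cost (Theorem 7). For constant $k$ and inputs of polynomial size, the latency becomes $O(p^{1/k})$ and the volume becomes $O(\frac np\log p)$, as for sorting machine words (Corollary 8). The output is that of PDMS, together with the LCP array. We need no assumption about an exchange primitive.

Unlike PDMS, our algorithm errs with polynomially small probability. Theorem 9 shows that this is unavoidable and that the new volume is optimal. For non-constant $k$, our volume is still independent of $D$, but it can contain an extra factor $\kappa$, which is $O(k)$ on inputs of polynomial size.

The main ingredients are a variant of prefix doubling that skips most duplicate detections (Lemma 3) and a trie search that needs only a small sketch of the trie (Lemma 4). The search combines the noisy binary search of Feige et al. [8], weight doubling as in Winnow [13], and fingerprints stored at dyadic lengths as in z-fast tries [3]. The gain in latency is more routine. It comes from routing on a grid of higher dimension, which would also help PDMS.

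## 2 Preliminaries

**Machine Model and Communication Primitives.** There are $p$ processing elements (PEs) with single-ported communication. A message of $t$ bits takes time $\alpha+\beta t$. We take $p$ to be a power of two; otherwise each PE simulates up to two. Words have $\Theta(w)$ bits, with $w$ as in Table 1. As in [12], all PEs have access to a fully random hash function $H$, which we evaluate on $O(1)$ words in constant time.

Following [6, 12], we bound three quantities and report their weighted sum as the running time:

- The *latency* is the number of communication steps.
- The *bottleneck volume* is the sum, over these steps, of the length of the longest message.
- The *local work* is the largest number of operations on one PE. Waiting for the local work of other PEs is not charged.

*Table 1: Notation.*

| Symbol | Meaning |
|---|---|
| $n$, $N$, $\sigma$ | number of strings, number of characters, alphabet size |
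| $\hat n$ | largest number of strings on one PE |
| $\hat D$ | largest total length of the distinguishing prefixes on one PE |
| $w$ | $\lceil\log(Np\sigma)\rceil$ |
| $\kappa$ | $w/\log\hat n$ |

Logarithms are binary, and *polylog* means $w^{O(1)}$. *With high probability* (w.h.p.) means with probability at least $1-2^{-cw}$ for an arbitrary constant $c$. We assume that the integer $k\ge1$ satisfies
$$\hat n\ \ge\ p^{1/k}\ \ge\ w^{C}\tag{1}$$
for a sufficiently large constant $C$, which is chosen after all other constants.

We describe communication in terms of *jobs*. A job has a name of $O(w)$ bits and is run in rounds by a virtual *server*, which holds *conversations* with PEs. Either side may open a conversation by sending $O(w)$ bits. From then on, it carries one bit per round in each direction until it is closed. A conversation of $t$ rounds has *cost* $w+t$, and the PE spends $O(w+t)$ time on it. A string *joins* a job when its PE opens a conversation on its behalf in the first round.

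A *batch* is a set of jobs with independent random choices, such that every job always takes polylog rounds and has total cost and server work at most $\hat n^{1/4}\cdot\mathrm{polylog}$. The *load* of a batch is the maximum, over all PEs, of the expected total cost of the PE's conversations. Its *work* is the expected total server work divided by $p$.

**Lemma 1.** *A sequence of polylog batches with total load $V$ and total work $W$ can be executed w.h.p. with latency $O(kp^{1/k})$, bottleneck volume $O(k(V+\hat n))$, and local work $O(W+k(V+\hat n))$.*

The proof is in Appendix A. The point is that addresses are paid for once per conversation, not once per bit.

**String Properties and Input Format.** The input strings are distinct and end with a sentinel, so none is a prefix of another. Each is stored on one PE, its *owner*. Let $\mathrm{dist}(x)$ be one plus the largest number of leading characters that $x$ shares with another input string. Then $D=\sum_x\mathrm{dist}(x)$.

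The output is an array, distributed evenly and in order over the PEs. Its $i$-th entry contains the location of the $i$-th smallest string and the length of its longest common prefix (LCP) with the next one.

We encode characters by $\lceil\log(\sigma+1)\rceil$ bits in an order-preserving way. Except in prefix doubling, we treat strings as bit strings and measure $\mathrm{lcp}(x,y)$ in bits. All lengths are below $2^w$.

**Algorithmic Building Blocks.** Let $\varphi(x,t)$ consist of $t$ and an $O(w)$-bit Karp–Rabin fingerprint [11] of the first $t$ bits of $x$, or of all of $x$ if it is shorter. After reading a prefix of $x$, the owner can evaluate $\varphi$ anywhere in that prefix in constant time. W.h.p., all input strings $x\ne y$ and all $t$ satisfy
$$\varphi(x,t)=\varphi(y,t)\iff \mathrm{lcp}(x,y)\ge t.$$
We assume this from now on.

**Lemma 2** (noisy binary search [8, 15]). *The owners of two strings can determine their LCP and their order w.h.p. by exchanging $O(w)$ bits. Each owner evaluates $O(w)$ fingerprints and spends $O(w)$ time.*

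A *branching word* of a set $Y$ of input strings is the longest common prefix of two members. The nodes of the (compacted binary) *trie* of $Y$ are the branching words and the members. Every node $z$, including the root, has an incoming edge $e$.

- The *label* of $e$ is empty if $z$ is the root. Otherwise it is $u0$ or $u1$, whichever is a prefix of $z$, where $u$ is the parent of $z$.
- The *representative* of $e$ is $z$ if $z$ is a member, and otherwise the smallest member with prefix $z1$. Each member represents at most two edges.
- The *edge of* an input string $x$ is the edge with the longest label that is a prefix of $x$. The *cell* of $e$ is the set of input strings whose edge is $e$.

Thus $x$ is in the cell of $e$ exactly if the label of $e$ is a prefix of $x$ and either $z$ is a member or $z$ is not a prefix of $x$. A cell is therefore either one interval of the sorted order containing exactly one member, or at most two intervals containing none. The trie of the empty set has a single edge, whose cell contains all strings.

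We use the following observation twice.

> (∗) Suppose the path of a member $y$ contains a branching word with length in $[a,b)$, and a member $y'$ satisfies $\mathrm{lcp}(y,y')\ge a$. Then the path of $y'$ also contains a branching word with length in $[a,b)$.

Indeed, either the same word lies on the path of $y'$, or the two paths separate earlier, at a length of at least $a$.

## 3 Sorting without Moving Strings

The algorithm has three phases, and all strings stay with their owners throughout.

1. **Prefix Approximation:** Shorten the strings so that each PE keeps $O(\hat D)$ characters and the order is unchanged.
2. **Distributed Partitioning:** Sort a sparse sample $R$. Every other string finds its edge in the trie of $R$.
3. **Sorting the Cells:** Sort each cell by one job, and compute the global ranks by prefix sums.

### 3.1 Prefix Approximation

Prefix doubling [6] tests the prefixes of length $\ell=1,2,4,\dots$ for uniqueness. Each test costs about a word per string, which is too much if many strings survive many tests. We therefore first estimate how many strings would survive, and run the test only if it makes progress.

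Let $\nu(\ell)$ be the largest number of strings with $\mathrm{dist}(x)>\ell$ on one PE. We maintain a bound $A$ on the number of *active* strings per PE. Initially all strings are active and $A=\hat n$. For $\ell=1,2,4,\dots$, while active strings remain, we do the following:

1. Read all active strings up to $\ell$ characters.
2. Estimate $\nu(\ell)$ with additive error at most $A/12$.
3. If the estimate is at most $2A/3$, test the $\ell$-prefixes of all active strings for uniqueness. Truncate every string with a unique prefix to that prefix, deactivate it, and set $A\leftarrow 3A/4$.

**Lemma 3.** *W.h.p., this procedure truncates each string $x$ to at least $\mathrm{dist}(x)$ characters, and each PE reads $O(\hat D)$ characters. It uses polylog batches with total load and work $O(\kappa\hat nw)$, $O(w)$ all-reductions of one word, and $O(\hat D+\kappa\hat nw)$ further local work.*

The proof is in Appendix B. Truncation preserves the order and all LCP values, and no truncated string is a prefix of another. From now on, all strings are the truncated ones. Let $d$ be one plus the largest number of remaining characters on a PE divided by $\hat n$. Then $d=O(\hat D/\hat n)$.

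### 3.2 Distributed Partitioning

Each string enters the sample $R$ independently with probability $\rho=w^{-c_1}$, for a large constant $c_1$. Let $m=|R|$. W.h.p., every PE holds $O(\rho\hat n)$ sample strings, and every interval of the sorted order without a sample string contains $O(w/\rho)$ strings.

Polylogarithmic overhead on the sample is affordable. A *sample computation* is a CREW PRAM algorithm that uses polylog time and $m\cdot\mathrm{polylog}$ processors and memory cells, and asks the owner of each sample string polylog questions. We spread the PRAM evenly over the PEs and simulate each step in the standard way by bitonic sorting [2] and scans, with one job relaying each word. This takes polylog batches of total load and work $\rho\hat n\cdot\mathrm{polylog}$. The exponent does not depend on $c_1$, so this is $O(\hat n)$ for large $c_1$. In particular, we can sort $R$ and compute its LCP array by a bitonic network that compares with Lemma 2.

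The remaining strings must be located with $O(w)$ bits each, and the server that guides a search cannot hold the sample strings. It holds the following summary instead. The *sketch* of a set $Y$ consists of the shape of its trie, the lengths of its branching words, and $O(w)$ fingerprints per edge. For an edge $e$ with representative $y$, take every dyadic interval $[a,b)\subseteq[0,2^w)$ that contains the length of a branching word at either end of $e$. The sketch stores $\varphi(y,t)$ for $t\in\{a,\lfloor(a+b)/2\rfloor,b\}$.

**Lemma 4.** *Let $Y$ be a set of at most $2B$ input strings. Let $x\notin Y$ be an input string with fewer than $\ell$ bits, where $\ell\le 2^w$ is a power of two. A server holding the sketch of $Y$ can find the edge of $x$ with probability at least $1-1/(4w)$ in a conversation of $O(\log(B\ell w))$ rounds. It spends $O(B)$ time per round.*

The proof is in Appendix C.1. Note that $\log B$ and $\log\ell$ are added rather than multiplied.

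We arrange the sorted sample in levels, similar to a string B-tree [9]. Let
$$B=\big\lfloor\min(d+w,\hat n)^{1/8}\big\rfloor .$$
Let $R_j$ contain the sample strings whose rank, counted from 1, is divisible by $B^j$, and let $L$ be the first level with $R_L=\emptyset$. A string descends from its cell for $R_L$ to its cell for $R_0=R$, using Lemma 4 once per level. If $d+w\le\hat n$, there are $O(w/\log B)$ levels, and each costs $O(\log B)$ bits on average.

**Lemma 5.** *W.h.p., every string outside $R$ learns its edge in the trie of $R$. This takes polylog batches with total load $O(\kappa\hat nw)$ and total work $O(\hat D+\kappa\hat nw)$.*

The proof is in Appendix C.2.

### 3.3 Sorting the Cells

Every cell of $R$ contains $O(w/\rho)$ strings, which is polylogarithmic. Sorting a cell by comparisons would still cost $\Theta(w\log w)$ bits per string. Appendix D avoids the extra factor.

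**Lemma 6.** *A job can sort $s\le\mathrm{polylog}$ strings that join it, correctly w.h.p. Its number of rounds, cost, and server work are always polylog. For each single string, the expected cost of its conversations is $O(w)$. The expected server work is $O(sw)$.*

For each edge $e$ of the trie of $R$, we sort its cell together with its representative. Every string joins at most two of these jobs. The representative splits the non-sample strings of the cell into a left and a right part.

A depth-first traversal of the trie now gives the global order. At edge $e$, it lists the left part, then the leaf or the two subtrees below $e$, and then the right part. The offsets of all parts and the ranks of the sample strings are prefix sums along this traversal, which is a sample computation. One further job per cell distributes the two offsets, after which every string knows its rank.

Finally, the strings of ranks $i$ and $i+1$ join a job named $i$. It applies Lemma 2 and delivers the $i$-th output entry.

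### 3.4 Overall Running Time

The last phase has load and work $O(\hat nw)$. Together with Lemmas 3 and 5, we have polylog batches with total load $O(\kappa\hat nw)$ and total work $O(\hat D+\kappa\hat nw)$. By (1), the all-reductions are negligible. Lemma 1 yields our main result.

**Theorem 7.** *Under assumption (1), the sorted order and the LCP array can be computed, correctly w.h.p., in time*
$$O\Big(\overbrace{\hat D+k\kappa\,\hat n w}^{\text{local work}}\;+\;\overbrace{\alpha\,k\,p^{1/k}}^{\text{latency}}\;+\;\overbrace{\beta\,k\kappa\,\hat n w}^{\text{communication volume}}\Big)\quad\text{w.h.p.}$$

No balance assumption is needed. If $\hat n\ge(Np\sigma)^{\Omega(1)}$, then $\kappa=O(1)$. If $N$ and $\sigma$ are polynomial in $p$, then $w=\Theta(\log p)$ and $\kappa=O(k)$.

**Corollary 8.** *Let $k$ be constant, let $N,\sigma\le\mathrm{poly}(p)$, and let $n/p\ge p^{1/k}$. If $\hat n=O(n/p)$ and $\hat D=O(D/p)$, the running time is w.h.p.*
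$$O\Big(\frac Dp+\frac np\log p+\alpha\,p^{1/k}+\beta\,\frac np\log p\Big).$$

## 4 Lower Bounds

The *transcript* of a PE consists of all messages it sends or receives, including their addresses and lengths. As usual in communication complexity, timing carries no information.

**Theorem 9.** *Let $p\ge3$, $\sigma\ge2$, and $\ell\ge\log n$. There is a family of balanced inputs with $N,D=\Theta(n\ell)$ on which the worst-case expected length of the transcript of PE 0 is*

*(a) $\Omega(\frac np\log p)$ for every algorithm with error probability at most $1/3$, and*

*(b) $\Omega(\frac Dp\log\sigma)$ for every algorithm that never errs.*

*Proof.* (a) Fix $n$ strings, each consisting of a common prefix of length $\ell$ and a unique identifier. Give the $n/p$ largest strings to PE 0. Place each of the $n/p$ smallest on one of the other PEs, and fill these up with the remaining strings.

This gives $K=(p-1)^{n/p}$ inputs that agree on PE 0 but require different outputs there. For fixed random choices, at most $K/3$ of them are solved correctly with a transcript of fewer than $\log(K/3)-1$ bits. On a uniformly random one of these inputs, the transcript is therefore at least that long with probability at least $1/3$.

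(b) We use the fooling set argument for equality [18]. Let $\langle j\rangle$ be an identifier of $\lceil\log n\rceil$ characters. Given words $a_j$ of $\ell$ characters for $j<n/p$, give the strings $\langle j\rangle a_j0$ to PE 0 and the strings $\langle j\rangle a_j1$ to PE 1. The other PEs hold fixed larger strings with a common prefix of length $\ell$. All $\sigma^{\ell n/p}$ choices of $a=(a_j)$ have the same correct output.

Fix the random choices, and suppose that $a\ne a'$ produce the same transcript of PE 0. By symmetry, assume $a_j>a'_j$ for some $j$. If PE 0 receives its strings for $a$ and PE 1 its strings for $a'$, the transcript and the output remain the same. But the $j$-th pair is now in the opposite order, a contradiction. So all transcripts differ, and their average length is $\Omega(\frac np\ell\log\sigma)$. ∎

Hence the volume in Corollary 8 is optimal, and the term $\frac Dp\log\sigma$ of PDMS cannot be removed without allowing errors.

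## 5 Conclusion and Future Work

For inputs of polynomial size and latency $p^{1/k}$ with constant $k$, the bottleneck volume of string sorting is $\Theta(\frac np\log p)$. Long distinguishing prefixes cost local work, but no additional communication.

We do not settle the case of non-constant $k$. If $\hat n$ is subpolynomial in $Np\sigma$, our volume exceeds the natural target $O(k\hat nw)$ by the factor $\kappa$, so PDMS can still be better when the distinguishing prefixes are very short. Assumption (1) also restricts $k$ slightly more than [12] does, and Theorem 9 does not address the factor $k$. Finally, our constants are large and we have not implemented the algorithm.

## References

1. M. Axtmann, T. Bingmann, P. Sanders, C. Schulz. Practical massively parallel sorting. SPAA 2015.
2. K. E. Batcher. Sorting networks and their applications. AFIPS Spring Joint Computer Conference 1968.
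3. D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing: searching a sorted table with O(1) accesses. SODA 2009.
4. J. L. Bentley, R. Sedgewick. Fast algorithms for sorting and searching strings. SODA 1997.
5. P. Bille, M. B. Ettienne, R. Grossi, I. L. Gørtz, E. Rotenberg. Compressed communication complexity of longest common prefixes. arXiv:1806.03102, 2018.
6. T. Bingmann, P. Sanders, M. Schimek. Communication-efficient string sorting. IPDPS 2020.
7. J. Ellert, J. Fischer, N. Sitchinava. LCP-aware parallel string sorting. Euro-Par 2020.
8. U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. SIAM J. Comput. 23(5), 1994.
9. P. Ferragina, R. Grossi. The string B-tree. J. ACM 46(2), 1999.
10. S. Golan, M. Kraus. String problems in the congested clique model. arXiv:2504.08376, 2025.
11. R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. IBM J. Res. Dev. 31(2), 1987.
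12. F. Kurpicz, P. Mehnert, P. Sanders, M. Schimek. Scalable distributed string sorting. ESA 2024.
13. N. Littlestone. Learning quickly when irrelevant attributes abound. Machine Learning 2, 1988.
14. M. Mitzenmacher, T. Morgan. Directory reconciliation. arXiv:1807.09686, 2018.
15. N. Nisan. The communication complexity of threshold gates. In *Combinatorics, Paul Erdős is Eighty*, 1993.
16. R. Seidel. Backwards analysis of randomized geometric algorithms. In *New Trends in Discrete and Computational Geometry*, 1993.
17. L. G. Valiant, G. J. Brebner. Universal schemes for parallel communication. STOC 1981.
18. A. C. Yao. Some complexity questions related to distributive computing. STOC 1979.

## A Executing Jobs

*Proof of Lemma 1.* Arrange the PEs in a grid of dimension $h=4k$ with side lengths $r_1,\dots,r_h\le r=2p^{1/h}$. Consider a batch with load $V$ and work $W$ whose jobs take at most $\Delta$ rounds and have cost and server work at most $M$.

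By hashing its name, each job receives a uniformly random PE as its server and a uniformly random delay in $\{0,\dots,\Delta-1\}$. As in random routing [17], a conversation uses the path from its PE to the server that corrects the coordinates in order. A round consists of $h$ phases towards the servers and $h$ phases back. In a phase for dimension $j$, the PEs of each grid line exchange messages in $r_j-1$ cyclic shifts.

When a conversation is opened, both ends of every link on its path append it to a list. Afterwards, a message over the link contains $O(1)$ bits per list entry, in list order: a data bit and a closing flag. No addresses are needed, and forwarding takes constant time per entry.

Fix a round and a link in dimension $j$, possibly from a PE to itself. Only the $r_1\cdots r_{j-1}$ PEs that agree with the tail of the link in coordinates $j,\dots,h$ can use it. Each of their conversations does so with probability $1/(r_1\cdots r_j)$. The behavior of a job is independent of its server and its delay, so each unit of cost falls into the fixed round with probability at most $1/\Delta$. The expected message length is thus $O(V/(\Delta r_j))$.

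The jobs contribute independently, each at most $O(M)$ bits. By a Chernoff bound, w.h.p. all such messages have length $O(V/(\Delta r_j)+Mw)$. The same argument bounds the server work of a PE in one round by $O(W/\Delta+Mw)$.

Over $2\Delta$ rounds, we obtain latency $O(hr\Delta)$, volume $O(h(V+r\Delta Mw))$, and local work $O(W+h(V+r\Delta Mw))$. We have $r=2p^{1/(4k)}\le2\hat n^{1/4}$ and $M\le\hat n^{1/4}\cdot\mathrm{polylog}$. Summing over polylog batches and using (1) gives the claim. ∎

## B Prefix Approximation

*Proof of Lemma 3.* Suppose $\mathrm{dist}(x)>\ell$. Then $x$ shares its $\ell$-prefix with a string $y$ that also has $\mathrm{dist}(y)>\ell$, and by induction both are still active. So the $\ell$-prefix of an active string $x$ is unique among the active strings exactly if $\mathrm{dist}(x)\le\ell$.

**Testing uniqueness.** Number the strings by integers below $p\hat n\le 2^w$, and let $F=\lceil\hat n^{1/8}\rceil$. In phase $j=1,\dots,\lceil w/\log F\rceil$, each participating string with number $i$ joins the job named by its fingerprint and $\lfloor i/F^j\rfloor$. If several strings join a job, all learn that they are not unique, and only one continues to participate.

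At most $F$ strings join any job. A string with a duplicate is notified in the first phase in which its range of numbers contains a duplicate. There are $O(\kappa)$ phases, so the test costs $O(\kappa w)$ per participating string.

**Estimating $\nu(\ell)$.** Each PE counts its local duplicates exactly by radix sorting the fingerprints, in time $O(\kappa\hat n)$. The hash function selects each fingerprint with probability $\min(1,c'w/A)$ for a large constant $c'$, and it does so consistently on all PEs. Each PE submits one copy of every selected fingerprint to the uniqueness test. These are $O(w)$ fingerprints w.h.p.

A PE has at most $A$ locally unique strings, and they are selected independently. By a Chernoff bound, scaling up the number of those reported as duplicates estimates their true number within $A/12$ w.h.p. An all-reduction gives the maximum over all PEs.

**Number of tests.** If step 3 runs the test, then $\nu(\ell)\le3A/4$, so the invariant on $A$ is maintained. If it does not, then $\nu(\ell)>A/2$. Once $\ell\ge\hat d$, the estimate is zero and all strings are deactivated, so there are $O(w)$ iterations. Since $A$ decreases geometrically with each full test, these tests have total load and work $O(\kappa\hat nw)$. The estimates add only polylog.

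**Characters read.** Fix a PE, and charge $\ell$ for each of its active strings in iteration $\ell$. The first iteration costs at most $\hat n\le\hat D$.

If iteration $\ell/2$ ran the test, only strings with $\mathrm{dist}(x)>\ell/2$ are active. These iterations charge less than $4\,\mathrm{dist}(x)$ to $x$ in total.

If iteration $\ell/2$ skipped the test, the charge is at most $A\ell<2\nu(\ell/2)\,\ell\le4\hat D$. The product $A\ell$ grows by a factor of at least $3/2$ in every iteration. Hence these charges sum to at most $12\hat D$. ∎

## C Distributed Partitioning

### C.1 Searching a Sketch

*Proof of Lemma 4.* Call a member $y\in Y$ *awake* at a dyadic interval $I=[a,b)$ if its path contains a branching word whose length $s$ lies in $I$.

For such a member and $t\in\{a,\lfloor(a+b)/2\rfloor,b\}$, the sketch provides $\varphi(y,t)$. To see this, take the edge on the path of $y$ whose upper node has length less than $t$ and whose lower node has length at least $t$ or is $y$ itself. Its representative has the same fingerprint at $t$ as $y$. If $s<t$, the upper node has length in $[s,t)\subseteq I$. If $s\ge t$, the lower node is a branching word with length in $[t,s]\subseteq I$. In both cases the fingerprint is stored. One traversal of the trie finds all awake members and these fingerprints in time $O(B)$.

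**The protocol.** Every member has a weight, initially 1. To *test* a position $t$ at $I$, the owner sends a fresh 14-bit hash of $\varphi(x,t)$. An awake member $y$ *matches* if $\varphi(y,t)$ has the same hash. The test *passes* if the matching members carry more than $1/128$ of the total weight of $Y$. Otherwise it *fails*, and their weights are doubled.

The two parties walk on the tree of dyadic subintervals of $[0,\ell)$ for $T=c'\log(B\ell w)$ steps, starting at the root, where $c'$ is a large constant. At an interval of length one, they move to the parent. At any other interval $[a,b)$, they test $a$, the midpoint, and $b$.

- If $a$ passes and $b$ fails, they move to the right child if the midpoint passes, and to the left child otherwise.
- In all other cases they move to the parent, or stay if they are at the root.

The server announces each move with two bits.

Afterwards, the server names the at most four intervals at which at least $T/4$ steps started, omitting the root. For each such interval $[a,b)$, the owner sends a fresh hash of $\varphi(x,a)$ with $O(\log(Bw))$ bits. The server compares it with the members that are awake at the parent interval. Each matching member proposes the longest label on its path that has length at most $a$. The result is the longest proposal, or the empty label if there is none. All weights fit into $O(1)$ words, so the bounds on rounds and time hold.

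**The target.** Let $y^*\in Y$ maximize $g=\mathrm{lcp}(x,y^*)$. The path of $y^*$ has no branching word of length $g$, since otherwise a member on its other side would agree with $x$ for longer. So there is a largest interval $I^*\ni g$ in the tree at which $y^*$ is not awake.

Call a test of $t$ at $I$ *true* if $y^*$ is awake at $I$ and $t\le g$. In a true test, $y^*$ matches. Conversely, suppose an awake member $y$ has $\varphi(y,t)=\varphi(x,t)$. Then $g\ge t$ and $\mathrm{lcp}(y,y^*)\ge t\ge a$, so the test is true by (∗).

Call a step *good* if exactly its true tests pass. A good step from $I\neq I^*$ moves towards $I^*$:

- If $I$ is a proper ancestor of $I^*$, then $y^*$ is awake and $a\le g<b$. The walk moves to the child containing $g$.
- Otherwise $y^*$ is not awake, or $g<a$, or $g\ge b$. In each case the walk moves to the parent.

**Counting errors.** Only failed tests change weights, and each raises the total weight by a factor of at most $129/128$. Each failed true test doubles the weight of $y^*$. If there are $f$ of them, then $2^f\le2B(129/128)^{3T}$, so $f\le\log(2B)+T/29$.

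In a test that is not true, each awake member matches with probability $2^{-14}$, conditioned on the past. By Markov's inequality, the test passes with probability at most $2^{-7}$. By a Chernoff bound, at most $T/16$ such tests pass, except with probability $e^{-\Omega(T)}\le1/(8w)$. For large $c'$, the number $E$ of steps that are not good is then at most $T/8$, and $\log\ell\le T/4$.

Let $Z$ be the number of steps that start at $I^*$. The distance to $I^*$ is initially at most $\log\ell$ and changes by at most one per step. Therefore $T-E-Z\le\log\ell+E+Z$, which gives $Z\ge T/4$.

**The result.** Except with probability $1/(8w)$, the final hashes produce no false match, so all proposals are prefixes of $x$. The labels that are prefixes of $x$ are exactly the labels of length at most $g$ on the path of $y^*$. Write $I^*=[a,b)$. Since $y^*$ is not awake at $I^*$, all these labels have length at most $a$.

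If $I^*$ is the root, the empty label is correct. Otherwise $I^*$ is among the named intervals, $y^*$ is awake at its parent, and $y^*$ proposes the correct label. ∎

### C.2 Descending the Levels

*Proof of Lemma 5.* We have $\log B=\Omega(\log w)$ and $L=O(w/\log B)$. Every label of $R_j$ is a label of $R_{j-1}$, so the cells of level $j-1$ refine those of level $j$.

**One level.** Let $e$ be an edge of level $j\ge1$. Let $Y_e$ consist of the members of $R_{j-1}$ in the cell of $e$, together with the representative of $e$ if $j<L$. The description of cells in Section 2 gives $|Y_e|\le2B$.

Let $z$ be the lower node of $e$. The branching words of $Y_e$ are exactly the branching words of $R_{j-1}$ that begin with the label of $e$ and, if $z$ is a branching word, do not begin with $z$. Indeed, such a word is the longest common prefix of two strings of which at least one lies in the cell of $e$. If the other begins with $z$, replacing it by the representative does not change the word. The converse inclusion is immediate.

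Consequently, for $x$ in the cell of $e$, the edge of $x$ in the trie of $Y_e$ determines its edge on level $j-1$. The empty label stands for the label of $e$.

All tries, sets $Y_e$, and sketches are obtained by a sample computation, using range minima on the LCP array of $R$, binary search, sorting, and prefix sums. Each sample string belongs to at most three sets per level and supplies $O(w)$ fingerprints for each.

**Passes.** Let $\gamma\ge1$ be the largest integer with $B^\gamma\le\hat n^{1/8}$. A *pass* is a batch that takes all strings outside $R$ from level $j$ to level $j'=\max(0,j-\gamma)$. Since $B^\gamma\ge\hat n^{1/16}$, there are $O(\kappa)$ passes.

For each edge $e$ of level $j$, we create $B^{j'}$ jobs, and each string in the cell of $e$ joins a random one of them. The cell contains at most $2B^j$ sample strings and hence $O(B^jw/\rho)$ strings. So w.h.p. $B^\gamma\cdot\mathrm{polylog}$ strings join each job.

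Each job receives the sketches for all subcells of $e$ on levels $j'+1,\dots,j$. For each subcell on level $j'$, it also receives the lengths and fingerprints of the label and the lower node. This is $B^\gamma\cdot\mathrm{polylog}$ words per job. The sets of levels $j'+1,\dots,j$ have total size $O(m/B^{j'})$, and each is copied $B^{j'}$ times. All copies together thus have size $O(m)$, and a sample computation can supply their sketches.

An *attempt* for a string $x$ applies Lemma 4 once per level, with $\ell=\ell_x$ the least power of two exceeding the bit length of $x$. The server then checks membership in the resulting cell by requesting two full fingerprints, for the label and for the lower node. If the check fails, a new attempt starts.

The hash functions depend on the job, the attempt, the level, and the test, but are shared by the strings of a job. An attempt succeeds with probability at least $1/2$, so we can stop after $O(w)$ attempts. Every job then takes polylog rounds and has cost and work at most $B^{\gamma+1}\cdot\mathrm{polylog}\le\hat n^{1/4}\cdot\mathrm{polylog}$, as a batch requires.

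**Load.** Over all passes, $x$ has expected cost $O(\kappa w+L\log(B\ell_xw))$. By concavity of the logarithm, the values $\log\ell_x$ on one PE sum to $O(\hat n\log(dw))$. The total load is therefore
$$O\Big(\hat n\Big(\kappa w+\frac{w\log(Bdw)}{\log B}\Big)\Big).$$
If $d+w\le\hat n$, then $\log(Bdw)=O(\log B)$. Otherwise $\log B=\Omega(\log\hat n)$ and $\log(Bdw)=O(w)$. In both cases the load is $O(\kappa\hat nw)$.

**Work.** The servers spend $O(B)$ time per round of a conversation. If $d\ge w^3$, then $B\kappa w=O(d^{1/8}w^2)=O(d)$, so the work is $O(d\hat n)=O(\hat D)$.

Now let $d<w^3$, so that $B\le w$. At most $\hat n/w^3$ strings per PE have more than $w^6$ characters. Each of them causes expected work $O(w^2B)=O(w^3)$, which gives $O(\hat n)$ per PE.

For all other strings, one application of Lemma 4 has $O(\log w)$ rounds. Given the job, the set, the attempt, and $\ell_x$, the state of the server depends only on the bits received so far, and there are only polylog possibilities for these. The server stores each state when it is first computed and afterwards looks it up in constant time. Computing the states takes $m\cdot\mathrm{polylog}$ time in total, with an exponent independent of $c_1$. This is $O(p\hat n)$ for large $c_1$. The lookups add work $O(\kappa\hat nw)$. ∎

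## D Sorting Small Sets

*Proof of Lemma 6.* The server inserts the strings into a trie in random order. To insert $x$, it first finds the edge of $x$, as described below. Then $x$ and the representative of that edge apply Lemma 2. This yields the length of the new branching word $u$ and the side on which $x$ lies. We call these two strings the *witnesses* of $u$. One begins with $u0$ and the other with $u1$.

Write lengths as $q=O(w/\log w)$ digits of $\lceil\log w\rceil$ bits each. A *block* is the interval of all lengths with given leading digits. Let $\psi(y,t)$ be a hash of $\varphi(y,t)$ with $c'\log w$ bits, for a large constant $c'$. For now, assume that $\psi$ has no collisions.

When $u$ is created, both witnesses send their values of $\psi$ at $a$ and at $b$ for each of the $q+1$ blocks $[a,b)$ containing $|u|$. These are $O(w)$ bits. The server keeps these values, and the Euler tour of the trie, in balanced search trees. Lookups, ancestor queries, and finding a representative then take $O(\log w)$ time each.

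**Finding the edge.** An insertion replaces one edge by three edges incident to the new word $u$. For a string in the cell of the old edge, the new edge is determined by one *question*: is $u$ a prefix of the string, and if so, which bit follows? The server follows the edge of $x$ through this history and asks a question whenever that edge was replaced.

We bound the number of questions by backwards analysis [16]. Given the set of the first $i$ strings, the $i$-th insertion created the edge of $x$ only if the inserted string is a child of one of the two ends of that edge. This has probability at most $4/i$. So the expected number of questions is $O(\log s)=O(\log w)$.

**Answering questions.** Let $g$ be the largest LCP of $x$ with an inserted string. The server maintains a block $[a,b)\ni g$, known to both sides, and an inserted string $y$ with $\mathrm{lcp}(x,y)\ge a$. Initially the block contains all lengths. Consider the question for $u$.

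If $|u|<a$, the answer is the same as for $y$. If $|u|\ge b$, then $u$ is not a prefix of $x$. The same holds if the block is $\{|u|\}$, because a branching word that is a prefix of $x$ is shorter than $g$.

Otherwise the server makes a *probe*. It sends the next digit of $|u|$, which determines a subblock $[a',b')$, and it receives $\psi(x,a')$ and $\psi(x,b')$.

1. If $\psi(x,a')$ differs from the value of the witnesses of $u$, then $u$ is not a prefix of $x$.
2. Otherwise, if $\psi(x,b')$ equals a stored value $\psi(y',b')$, the answer is the same as for $y'$, since $|u|<b'$.
3. Otherwise the block becomes $[a',b')$, the string $y$ becomes a witness of $u$, and the question is repeated.

In case 3, clearly $g\ge a'$. Suppose that $g\ge b'$, attained by $y^*$. By (∗), the path of $y^*$ contains a branching word with length in $[a',b')$. Take the last such word. Its witness on the side of $y^*$ is $y^*$ itself or agrees with $y^*$ on at least $b'$ bits, so case 2 would have applied. Hence $g\in[a',b')$, and the invariant holds.

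Every probe answers a question or fixes one more digit. The expected number of probes is thus $O(q+\log w)$, and each takes $O(\log w)$ bits and time. An insertion therefore has expected cost and work $O(w)$.

**Calls to representatives.** Fix a string $y$ and the set of the first $i$ strings. The $i$-th insertion calls $y$ only if $y$ is in this set and represents the edge into the sibling of the inserted leaf. Since $y$ represents at most two edges, this has probability at most $\frac is\cdot\frac2i$. Summing over $i$, the string $y$ is called at most twice in expectation, at cost $O(w)$ each time.

**Collisions.** A run takes polylog rounds, cost, and work whether or not $\psi$ has collisions; we abort it if the result of Lemma 2 is inconsistent with the edge found. The collision-free run hashes only polylog fingerprints. So the actual run deviates from it with probability at most $w^{-c''}$, where $c''$ can be made arbitrarily large by the choice of $c'$. Deviating runs therefore add only $O(1)$ to the expected cost and work.

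At the end, the server checks all pairs of neighbors in the computed order with Lemma 2. After an abort or a failed check, it starts again with fresh random choices, at most $O(w)$ times. The expected number of runs is constant, and w.h.p. the last one is accepted and correct. ∎
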